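# Exact criteria for changes of variable in fractional Sobolev spaces, with and without quasiconformality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliva and Prats gave sufficient conditions for composition with a quasiconformal map to send $H^{s,p}$ to $H^{s,q}$. We determine, up to constants, the norm of this operator for each quasiconformal map, on the Triebel–Lizorkin and Besov scales. On the Besov scale, their condition turns out to be sufficient exactly when the fine index lies between $q$ and $p$. For $sp>n$ we then remove quasiconformality, and characterize all homeomorphisms acting from $\dot F^s_{p,r}$ to $\dot F^s_{q,r}$ when $q,r>1/s$. Examples show that this criterion fails if $sp<n$ or $r<1/s$.

## 1. Introduction

Throughout,
$$n\ge2,\qquad 0<s<1,\qquad 0<q\le p<\infty,\qquad 0<r,u\le\infty,\qquad \frac1t=\frac1q-\frac1p .$$
The map $\phi$ is a homeomorphism of an open set $\Omega\subset\mathbb R^n$ onto an open subset of $\mathbb R^n$, and $T_\phi f=f\circ\phi$. If $\phi\in W^{1,1}_{\rm loc}$ we put $J=|\det D\phi|$. Such a map is $K$-quasiconformal if $|D\phi|^n\le KJ$ a.e.

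### 1.1 Known results

Off the critical line $sp=n$, the best result I know is that of Oliva and Prats [OP, Theorem 1.1]. Let $B,B'$ be balls and let $\phi$ be quasiconformal on $2B$, with $\phi(2B)\subset B'$. Assume, for some $a>1$ and $b>0$, that
$$J^a,\ J^{-b}\in L^1(2B),\qquad \frac1q=\frac1p+\frac1c\Big|\frac sn-\frac1p\Big|<1, \tag{1.1}$$
where $c=a$ if $sp\ge n$ and $c=b$ otherwise. They prove that $T_\phi:H^{s,p}(B')\to H^{s,q}(B)$ is bounded, and show by radial examples that $q$ cannot be increased. They also assert, with a sketch of proof, that $T_\phi:B^s_{p,r}(B')\to B^s_{q,r}(B)$ is bounded for every $r$. They suggest extending the theory to maps of finite distortion. Earlier, Hencl and Koskela [HK] obtained estimates with a loss of smoothness.

On the critical line, Koskela, Yang and Zhou [KYZ] proved that quasiconformal maps preserve $\dot F^s_{n/s,r}$ for $r>n/(n+s)$. Koch, Koskela, Saksman and Soto [KKSS] proved converses. They also showed that only bi-Lipschitz maps preserve $\dot B^s_{n/s,r}$ when $1<r<\infty$ and $r\neq n/s$.

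For general homeomorphisms, the first-order problem was solved by Ukhlov [U]. Bourdaud and Sickel [BS] solved the Besov problem for $n=1$, $p=q$, $sp\ne1$, and Vodop'yanov [V] studied the maps inducing isomorphisms of Besov spaces. I know of no earlier necessary and sufficient condition for boundedness when $n\ge2$, $0<s<1$, $p<\infty$ and $sp\ne n$.

### 1.2 The spaces

A sequence $g=(g_j)_{j\in\mathbb Z}$ of nonnegative Borel functions is an *$s$-gradient* of $F:\Omega\to\mathbb C$ if, for $x,y$ outside a null set,
$$|F(x)-F(y)|\le 2^{-js}\big(g_j(x)+g_j(y)\big)\quad\text{whenever } |x-y|\le2^{-j},\ B(x,2^{3-j})\subset\Omega. \tag{1.2}$$
The seminorms of $\dot F^s_{q,r}(\Omega)$ and $\dot B^s_{q,r}(\Omega)$ are the infima, over all $s$-gradients, of $\|g\|_{L^q(\ell^r)}$ and $\|g\|_{\ell^r(L^q)}$ respectively.

On $\mathbb R^n$ these are the usual homogeneous spaces, provided $q>n/(n+s)$ and, in the Triebel–Lizorkin case, $r>n/(n+s)$ [KYZ, Theorems 1.2 and 2.1]. For $q>1$, adding the $L^q$ norm gives the inhomogeneous spaces. Recall that $F^s_{q,2}=H^{s,q}$ and $F^s_{q,q}=W^{s,q}$. Inhomogeneous spaces on balls are defined by restriction.

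Write $\|T_\phi\|_{\rm TL}$ and $\|T_\phi\|_{\rm Bes}$ for the norms of
$$T_\phi:\dot F^s_{p,r}(\mathbb R^n)\to\dot F^s_{q,r}(\Omega),\qquad T_\phi:\dot B^s_{p,r}(\mathbb R^n)\to\dot B^s_{q,u}(\Omega),$$
computed on continuous functions. This restriction costs nothing. For quasiconformal maps our upper bounds hold for all measurable $f$, and for $sp>n$ every $f$ has a continuous representative.

### 1.3 New results

For $\phi\in W^{1,1}_{\rm loc}$ put
$$U=|D\phi|^sJ^{-1/p},\qquad \Omega_i=\{2^i\le|D\phi|<2^{i+1}\},\qquad \mu_i=\|U\|_{L^t(\Omega_i)}\quad(i\in\mathbb Z).$$
Here $U=0$ where $D\phi=0$, and $U=\infty$ where $J=0$ but $D\phi\neq0$. For quasiconformal maps, $U\approx J^{s/n-1/p}$. Implicit constants depend only on $n$, the exponents, and $K$ when it is present.

**Theorem A.** *If $\phi$ is $K$-quasiconformal, then $\|T_\phi\|_{\rm TL}\approx\|J^{s/n-1/p}\|_{L^t(\Omega)}$.*

**Theorem B.** *Let $\phi$ be $K$-quasiconformal. If $r>u$, then $\|T_\phi\|_{\rm Bes}=\infty$. If $r\le u$, define*
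$$\frac1v=\Big(\frac1q-\frac1r\Big)_++\Big(\frac1u-\frac1p\Big)_+ .$$
*Then $\|T_\phi\|_{\rm Bes}\lesssim\|\mu\|_{\ell^v}$. Unless $q<r<u<p$, and in particular whenever $r=u$,*
$$\|T_\phi\|_{\rm Bes}\approx\|\mu\|_{\ell^v}.$$

In the excluded range, $\|T_\phi\|_{\rm Bes}$ is still comparable to the best constant in the discrete inequality (4.1) below.

**Theorem C.** *Let $sp>n$, $sq>1$ and $sr>1$, and let $\phi$ be an arbitrary homeomorphism. Then $\|T_\phi\|_{\rm TL}<\infty$ if and only if $\phi\in W^{1,1}_{\rm loc}$ and $U\in L^t(\Omega)$. In that case*
$$\|T_\phi\|_{\rm TL}\approx\big\||D\phi|^sJ^{-1/p}\big\|_{L^t(\Omega)} .$$

In particular, for $sp>n$, a homeomorphism of $\mathbb R^n$ acts boundedly on $\dot W^{s,p}$ if and only if it lies in $W^{1,1}_{\rm loc}$ and $|D\phi|^{sp}\le CJ$ a.e. Such maps need not be quasiconformal: take $e^{1-1/|x|}x/|x|$ in the unit ball and the identity outside. The condition $U\in L^t$ is exactly Ukhlov's condition for boundedness from $\dot W^{1,sp}$ to $\dot W^{1,sq}$.

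**Theorem D.** *Let $sp>1$, and suppose that $sp\le n$ or $sr<1$. Then $\|T_\phi\|_{\rm TL}/\|U\|_{L^t}$ is unbounded over bi-Lipschitz maps of boxes. Unless $p=q=n/s$, there is a locally bi-Lipschitz homeomorphism, defined on a disjoint union of boxes, with $U\in L^t$ and $\|T_\phi\|_{\rm TL}=\infty$.*

Thus, for Bessel potential spaces with $sp>n$ and $sq>1$, the criterion of Theorem C holds for $s>1/2$ and fails for $s<1/2$. For general homeomorphisms I do not settle the borderline $sr=1$ or the range $sq\le1$.

The first corollary extends the Bessel estimate of [OP] and corrects the Besov assertion. At $sp=n$, the need for a correction is already indicated by [KKSS].

**Corollary 1.** *Under (1.1), $T_\phi:F^s_{p,r}(B')\to F^s_{q,r}(B)$ is bounded for every $r>n/(n+s)$. The operator $T_\phi:B^s_{p,r}(B')\to B^s_{q,r}(B)$ is bounded for all quasiconformal maps satisfying (1.1) if and only if $q\le r\le p$.*

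The second settles, on the Besov scale, the endpoint excluded in [OP, Corollary 1.2].

**Corollary 2.** *Let $n=2$, $K>1$ and $sp\neq2$. Let $\frac1q=\frac1p+\frac1c|\frac s2-\frac1p|$, where $c=\frac K{K-1}$ if $sp>2$ and $c=\frac1{K-1}$ if $sp<2$. Then $T_\phi:\dot B^s_{p,r}(\mathbb R^2)\to\dot B^s_{q,u}(B(0,1))$ is bounded for every $K$-quasiconformal map of the plane if and only if $r\le q$ and $u\ge p$.*

**Sources of ideas.** Shifting the index of an $s$-gradient by the local dilation comes from [KYZ]. Testing on level sets of the Jacobian comes from [KKSS]. Lemma 2.1 is a variant of the median characterization in [GKZ]. The use of powers in Section 5 is in the spirit of [Mi].

## 2. Two lemmas

Let $(X,Y)$ be either $(L^p(\ell^r),L^q(\ell^r))$ or $(\ell^r(L^p),\ell^u(L^q))$, with $X$ over $\mathbb R^n$ and $Y$ over $\Omega$. Denote the corresponding seminorms by $[f]_X$ and $[F]_Y$. Fix $0<\delta<\min(1,q,r,u)$ and put $\sigma=\min(s,1-s)$.

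We write $\langle h\rangle_B$ for the mean over $B$, $M$ for the uncentred maximal operator, and $M_\delta h=(M|h|^\delta)^{1/\delta}$. Functions on $\Omega$ are extended by zero before $M$ is applied. By the Hardy–Littlewood and Fefferman–Stein theorems [FS], $M$ is bounded on $L^\alpha(\ell^\beta)$ for $1<\alpha<\infty$ and $1<\beta\le\infty$. Hence $M_\delta$ is bounded on $Y$. Convolution in $j$ with an exponentially decaying sequence is bounded on $X$ and on $Y$.

**Lemma 2.1.** *Let $\varepsilon=2^{-n-3}$, and let $F$ and $H_j\ge0$ be measurable on $\Omega$. Suppose that every ball $B$ of radius $2^{-j}$ with $4B\subset\Omega$ contains a measurable set $E$ with $|B\setminus E|\le\varepsilon|B|$ and*
$$|F(x)-F(y)|\le2^{-js}(H_j(x)+H_j(y))\qquad(x,y\in E).$$
*Then $[F]_Y\lesssim\|H\|_Y$.*

*Proof.* Let $E_B$ be the part of $E$ where $H_j^\delta\le\varepsilon^{-1}\langle H_j^\delta\rangle_B$. Then
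$$|B\setminus E_B|\le2\varepsilon|B|,\qquad \operatorname{diam}F(E_B)\lesssim2^{-js}\inf_BM_\delta H_j .$$
If $\tilde B\subset B$ has half the radius of $B$, then $E_{\tilde B}$ meets $E_B$, because $2\varepsilon(2^n+1)<1$.

Let $x,y,j$ be as in (1.2), with $F$ approximately continuous at $x$ and $y$. Consider the two chains of balls that start at $B(x,2^{1-j})$ and continue with $B(x,2^{-i})$, respectively $B(y,2^{-i})$, for $i\ge j$. Along them, the distance from $F(E_B)$ to $F(x)$, respectively $F(y)$, tends to zero. Hence
$$|F(x)-F(y)|\lesssim\sum_{i\ge j-1}2^{-is}\big(M_\delta H_i(x)+M_\delta H_i(y)\big).$$
So $g_j=C\sum_{i\ge j-1}2^{(j-i)s}M_\delta H_i$ is an $s$-gradient, and $\|g\|_Y\lesssim\|H\|_Y$. ∎

Define
$$O_jF(x)=2^{js}\big\langle|F-F(x)|^\delta\big\rangle_{B(x,2^{-j})}^{1/\delta}$$
if $B(x,2^{3-j})\subset\Omega$, and $O_jF(x)=0$ otherwise.

**Lemma 2.2.** *For finitely many functions $F_k$,*
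$$\big\|(\max_kO_jF_k)_j\big\|_Y\lesssim\max_{\pm}\Big[\sum_k\pm F_k\Big]_Y .$$

*Proof.* If $g$ is an $s$-gradient of $F$, then $O_jF\lesssim g_j+M_\delta g_j$ a.e. Thus $\|(O_jF)\|_Y\lesssim[F]_Y$.

Since $\max(|z+w|,|z-w|)\ge|w|$, averaging over all signs gives $\mathbb E|\sum\pm z_k|^\delta\ge\frac12\max_k|z_k|^\delta$. Therefore
$$\max_k(O_jF_k)^\delta\le2\,\mathbb E\Big(O_j\sum\pm F_k\Big)^\delta .$$
Apply the triangle inequality for the norm $h\mapsto\|(|h_j|^{1/\delta})\|_Y^\delta$. ∎

## 3. A lower bound for all Sobolev homeomorphisms

In this section $\phi\in W^{1,1}_{\rm loc}$. For a sequence $g$ of Borel functions on $\mathbb R^n$, define
$$(Sg)_j=|D\phi|^s\,g_{j-i}\circ\phi\quad\text{on }\Omega_i,\qquad (Sg)_j=0\quad\text{where }D\phi=0.$$

**Proposition 3.1.** *Suppose that $[f\circ\phi]_Y\le A([f]_X+\|f\|_p)$ for all compactly supported Lipschitz $f$. Then $\|Sg\|_Y\lesssim A\|g\|_X$ for all $g$.*

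*Proof.* First let the $g_k$ be Lipschitz and supported in a ball $V$, with only finitely many nonzero. For a coordinate vector $e$ and $N\in\mathbb N$, put
$$f_k^N(y)=2^{-(k+N)s}g_k(y)\exp(\mathrm i2^{k+N}e\cdot y).$$
Estimate differences by the triangle inequality when $j\le k+N$, and by the Lipschitz bounds when $j>k+N$. This shows that $f_k^N$ has the $s$-gradient
$$j\longmapsto2^{-\sigma|j-k-N|}\big(|g_k|+2^{-k-N}\|\nabla g_k\|_\infty1_V\big). \tag{3.1}$$
So, for all choices of signs, $[\sum\pm f_k^N]_X\lesssim\|g\|_X+o(1)$ and $\|\sum\pm f^N_k\|_p\to0$ as $N\to\infty$. Lemma 2.2 and the invariance of $Y$ under shifts of $j$ give
$$\limsup_{N\to\infty}\big\|\big(\max_kO_{j+N}(f_k^N\circ\phi)\big)_j\big\|_Y\lesssim A\|g\|_X. \tag{3.2}$$

For a.e. $x$, the quotients $(\phi(x+hz)-\phi(x))/h$ converge to $D\phi(x)z$ in $L^1(B(0,1))$ as $h\to0$ [EG, §6.1]. At such $x$, bounded convergence gives
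$$O_{j+N}(f_k^N\circ\phi)(x)\longrightarrow2^{(j-k)s}|g_k(\phi(x))|\,\big\langle|\exp(\mathrm i\,\xi\cdot z)-1|^\delta\big\rangle_{|z|<1}^{1/\delta},$$
where $\xi=2^{k-j}D\phi(x)^{T}e$. If $x\in\Omega_i$, take $k=j-i$. For at least one $e$ we then have $n^{-1/2}\le|\xi|\le2$, and the limit is $\gtrsim|(Sg)_j(x)|$. Fatou's lemma and (3.2), summed over $e$, prove the claim for these $g$.

A bounded Borel function of compact support is a bounded limit of Lipschitz functions supported in a fixed ball, almost everywhere for the Radon measure $dy+\phi_*(\exp(-|x|)\,dx)$. Fatou's lemma and dominated convergence extend the claim to finite sequences of such functions. Monotone convergence gives the general case. ∎

**Lemma 3.2.** *For every Borel set $E\subset\Omega$, with the convention $0\cdot\infty=0$,*
$$\sup\big\{\||D\phi|^s\,G\circ\phi\|_{L^q(E)}:\ G\ge0\text{ Borel},\ \|G\|_{L^p(\phi E)}\le1\big\}=\|U\|_{L^t(E)} .$$

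*Proof.* Outside a Borel null set $Z$, the set $\Omega$ is a countable union of sets on which $\phi$ is Lipschitz. The area formula and injectivity give
$$\int_{E\setminus Z}(G\circ\phi)^pJ=\int_{\phi(E\setminus Z)}G^p .$$
Hölder's inequality now gives "$\le$". Every Borel function $h\geq0$ on $E\setminus Z$ equals $G\circ\phi$ for a Borel $G$ vanishing off $\phi(E\setminus Z)$. So the converse of Hölder's inequality gives "$\ge$". This includes the case where $U=\infty$ on a subset of positive measure, in which both sides are infinite. ∎

Since $\|Sg(x)\|_{\ell^r}=|D\phi(x)|^s\|g(\phi(x))\|_{\ell^r}$, we conclude that
$$\|U\|_{L^t(\Omega)}=\|S\|_{L^p(\ell^r)\to L^q(\ell^r)}\lesssim\|T_\phi\|_{\rm TL}. \tag{3.3}$$

## 4. Quasiconformal maps

Let $\phi$ be $K$-quasiconformal. We use the following standard facts. Both $\phi$ and $\phi^{-1}$ preserve null sets, $J>0$ a.e., and $|\phi E|=\int_EJ$. If $4B\subset\Omega$ and $E\subset B$ is measurable, then
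$$(\operatorname{diam}\phi B)^n\approx|\phi B|,\qquad \frac{|E|}{|B|}\lesssim\Big(\frac{|\phi E|}{|\phi B|}\Big)^{\alpha},$$
with $\alpha=\alpha(n,K)>0$. The first estimate follows from local quasisymmetry [He, Theorem 11.14]. The second is the $A_\infty$ property of $J$, a consequence of Gehring's reverse Hölder inequality [G].

**Proposition 4.1.** *If $g$ is an $s$-gradient of a measurable function $f$ on $\mathbb R^n$, then $[f\circ\phi]_Y\lesssim\|Sg\|_Y$.*

*Proof.* Let $B$ have radius $2^{-j}$, with $4B\subset\Omega$. Choose $m$ with $2^{-m-1}<\operatorname{diam}\phi B\le2^{-m}$. Then $\langle J\rangle_B\approx2^{(j-m)n}$.

The part of $B$ where $J>L\langle J\rangle_B$ has measure at most $|B|/L$. The part where $J<\langle J\rangle_B/L$ has image of measure at most $|\phi B|/L$, so its own measure is $\lesssim L^{-\alpha}|B|$. Taking $L$ large, we obtain $E\subset B$ with $|B\setminus E|\le\varepsilon|B|$ on which $|D\phi|\approx2^{j-m}$. Remove from $E$ the preimage of the exceptional set in (1.2).

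If $x\in E\cap\Omega_i$, then $|m+i-j|\le L'$ with $L'=L'(n,K)$. Hence
$$2^{-ms}g_m(\phi(x))\le2^{-js}H_j(x),\qquad H_j:=C\sum_{|l|\le L'}(Sg)_{j+l}.$$
Apply (1.2) to $f$ at level $m$, and then use Lemma 2.1. ∎

Propositions 3.1 and 4.1 show that, on both scales, the norm of $T_\phi$ is comparable to $\|S\|_{X\to Y}$. Together with (3.3), this proves **Theorem A**.

### Proof of Theorem B

We claim that $\|S\|_{\ell^r(L^p)\to\ell^u(L^q)}$ is the best constant $A$ in
$$\Big\|\,\|\mu_iz_{i,j-i}\|_{\ell^q_i}\Big\|_{\ell^u_j}\le A\,\Big\|\,\|z_{i,k}\|_{\ell^p_i}\Big\|_{\ell^r_k},\qquad z_{i,k}\ge0. \tag{4.1}$$
Given $g$, put $z_{i,k}=\|g_k\|_{L^p(\phi\Omega_i)}$. Lemma 3.2 then gives $\|S\|\le A$. Conversely, given a finitely supported array $z$, put $g_k=\sum_iz_{i,k}G_i$, where $G_i$ vanishes off $\phi(\Omega_i)$ and is nearly extremal in Lemma 3.2 for $E=\Omega_i$. The sets $\phi(\Omega_i)$ are disjoint, so $A\le\|S\|$. This proves the claim.

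Put $1/v_1=(1/q-1/r)_+$ and $1/v_2=(1/u-1/p)_+$.

*Upper bound.* Let $r\le u$. Factor $\mu_i=\mu_i'\mu_i''$ with $\|\mu'\|_{v_1}\|\mu''\|_{v_2}=\|\mu\|_v$. We use Hölder's inequality, the substitution $k=j-i$, Minkowski's inequality, and Hölder's inequality again. The left side of (4.1) is at most
$$\|\mu'\|_{v_1}\Big\|\|\mu''_{j-k}z_{j-k,k}\|_{\ell^r_k}\Big\|_{\ell^u_j}\le\|\mu'\|_{v_1}\Big\|\|\mu''_iz_{i,k}\|_{\ell^u_i}\Big\|_{\ell^r_k}\le\|\mu\|_v\Big\|\|z_{i,k}\|_{\ell^p_i}\Big\|_{\ell^r_k}.$$

*Lower bounds.* Let $\zeta_i\ge0$ be supported in $|i|\le N_0$. The choice $z_{i,k}=\zeta_i1_{k=-i}$ gives $\|\mu\zeta\|_q\le A\|\zeta\|_r$. The choice $z_{i,k}=\zeta_i1_{k=0}$ gives $\|\mu\zeta\|_u\le A\|\zeta\|_p$. Therefore
$$A\ge\max(\|\mu\|_{v_1},\|\mu\|_{v_2}). \tag{4.2}$$
This yields $A\ge\|\mu\|_v$ when $r\le q$ or $u\ge p$.

Finally, the choice $z_{i,k}=\zeta_i1_{1\le k\le N}$ gives
$$(N-2N_0)^{1/u}\|\mu\zeta\|_q\le AN^{1/r}\|\zeta\|_p .$$
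Let $N\to\infty$. If $r>u$ we get $A=\infty$, since $\mu\ne0$. If $r=u$ we get $A\ge\|\mu\|_t$, and $v=t$ in the remaining case $q<r=u<p$. ∎

### Proof of Corollary 1

Condition (1.1) gives $U\in L^t(2B)$. When $r=u$, we have $v=t$ if $q\le r\le p$, and $v<t$ otherwise.

*Boundedness.* Here constants may also depend on the balls and on the integrals in (1.1). Let $f$ have inhomogeneous norm at most $1$ on $\mathbb R^n$, and put $F=f\circ\phi$. By Theorem A or B, $F$ has an $s$-gradient $g$ on $2B$ with $\|g\|_Y\le C$. By Hölder's inequality, $\|F\|_{L^{pb/(b+1)}(2B)}\le C$.

Fix $j_0$ such that $2^{5-j_0}$ is at most the radius of $B$. By Chebyshev's inequality, every ball $B(x,2^{-j_0})$ with $x\in\frac74B$ contains a set of positive measure where $|F|+g_{j_0}\le C$. So (1.2) gives $|F|\le C(1+g_{j_0})$ a.e. on $\frac74B$, and $\|F\|_{L^q(\frac74B)}\le C$.

Take a Lipschitz function $\eta$ with $1_B\le\eta\le1_{\frac32B}$. Then $(g_j+C2^{-\sigma|j-j_0|}|F|)1_{\frac74B}$ is an $s$-gradient of $\eta F$ on $\mathbb R^n$. Thus $\eta F$ extends $F|_B$ and has inhomogeneous norm at most $C$.

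*Failure for $r\notin[q,p]$.* If the Besov operator is bounded, then Proposition 3.1 applies with $\Omega=B$, and the proof of Theorem B gives $\mu\in\ell^v$. On a small ball centred at $0$, consider
$$\phi(x)=x|x|^{k-1}(\log1/|x|)^\tau,\qquad k>0 .$$
This map is quasiconformal, and $|D\phi|\approx|x|^{k-1}(\log1/|x|)^\tau$.

If $sp=n$, take $\tau=0$ and $1<k<1+1/b$. Then (1.1) holds and $\mu_i\approx1$ for infinitely many $i$, while $v<\infty$.

If $sp>n$, take $k=1-1/a$, and if $sp<n$, take $k=1+1/b$. Choose $\tau$ with $\tau(s-n/p)=-1/v$. Then
$$U\approx|x|^{-n/t}(\log1/|x|)^{-1/v}.$$
The $L^t$ norm of $U$ on the annulus $|x|\approx2^{-l}$ is comparable to $l^{-1/v}$. Since $v<t$, we get $U\in L^t$, which is one of the two integrability conditions in (1.1). The other integrand is bounded. Each annulus meets boundedly many $\Omega_i$, and conversely. Hence $\sum\mu_i^v\approx\sum1/l=\infty$. ∎

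### Proof of Corollary 2

Apply Astala's area distortion theorem [A] to $\phi$ and $\phi^{-1}$. For $E\subset B(0,1)$ it gives $|\phi E|\le C_\phi|E|^{1/K}$ and $|E|\le C_\phi|\phi E|^{1/K}$. Since $|\phi\Omega_i|\approx4^i|\Omega_i|$,
$$|\Omega_i|\le C_\phi\min\big(4^{-iK/(K-1)},\,4^{i/(K-1)}\big).$$
Also $\mu_i^t\approx4^{\pm ic}|\Omega_i|$, where the sign is that of $sp-2$. So $\mu\in\ell^\infty$, and Theorem B gives sufficiency.

For the maps $x|x|^{1/K-1}$ (if $sp>2$) and $x|x|^{K-1}$ (if $sp<2$), we have $\mu_i\approx1$ for infinitely many $i$. Then (4.2) forces $v_1=v_2=\infty$. ∎

## 5. Arbitrary homeomorphisms: proof of Theorem C

### Necessity

This part uses only $sq>1$. By (3.3), it suffices to show that boundedness implies $\phi\in W^{1,1}_{\rm loc}$.

Let $V$ be a ball with $\overline{2V}\subset\Omega$. Let $\psi$ be a compactly supported Lipschitz function equal to $1$ on $\phi(2V)$, and let $e$ be a coordinate vector. As in (3.1), the functions $\lambda^{-s}\psi(y)\exp(\mathrm i\lambda e\cdot y)$, $\lambda\ge1$, are bounded in $\dot F^s_{p,r}$. Put $d_h(x)=e\cdot(\phi(x+h)-\phi(x))$. For all small $h$, (1.2) gives
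$$\int_V|\exp(\mathrm i\lambda d_h)-1|^q\le C(\lambda|h|)^{sq}\qquad(\lambda\ge1).$$

Average over $\lambda\in[1/\ell,2/\ell]$, where $0<\ell\le1$. Since $\inf_{|\xi|\ge1}\int_1^2|\exp(\mathrm i\lambda\xi)-1|^q\,d\lambda>0$, we get
$$|\{x\in V:|d_h(x)|\ge\ell\}|\le C(|h|/\ell)^{sq}.$$
For $\ell>1$ and small $h$, this set is empty by uniform continuity. So the quotients $d_h/|h|$ are bounded in weak $L^{sq}(V)$, and hence in $L^\alpha(V)$ for $1<\alpha<sq$. Thus $\phi\in W^{1,\alpha}(V)$.

### Sufficiency

Assume that $\phi\in W^{1,1}_{\rm loc}$ and $U\in L^t$. Let $f$ be real, continuous and nonconstant, with $s$-gradient $g\in L^p(\ell^r)$. Note that $p,r>1$.

The map $\phi$ need no longer send balls to roughly round sets. We therefore regroup $f$ by amplitude, which composition preserves.

**Step 1: decomposition by scale.** Take $\eta\in C_c^\infty(B(0,1))$ with integral $1$. Put
$$\eta_k=2^{kn}\eta(2^k\cdot),\qquad f_k=(\eta_{k+1}-\eta_k)*f,\qquad c_k=2^{ks}(|f_k|+2^{-k}|\nabla f_k|).$$
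The kernels involved have mean zero, so (1.2) gives
$$c_k(y)+2^{k(s-1)}|\nabla\eta_k*f(y)|\lesssim\langle g_{k-1}\rangle_{B(y,2^{-k})}.$$
Let $G=\|(Mg_k)_k\|_{\ell^r}$. Then $\|G\|_p\lesssim\|g\|_{L^p(\ell^r)}$, and
$$\Sigma_k(y):=\|(c_i(y))_{i\le k}\|_{\ell^r}\lesssim\inf_{B(y,2^{-k})}G,\qquad \|c_k\|_\infty\lesssim2^{kn/p}\|G\|_p. \tag{5.1}$$
Likewise $\nabla\eta_k*f\to0$ uniformly as $k\to-\infty$. Hence $f(y)-f(z)=\sum_k(f_k(y)-f_k(z))$ for all $y,z$.

**Step 2: regrouping by amplitude.** Fix $\rho$ with $n/s<\rho<p$, which is possible because $sp>n$. Define
$$\gamma_k(y)=\sup_{R>0}\Big((R+2^{-k})^{-n}\int_{B(y,R)}G^\rho\Big)^{1/\rho},\qquad \gamma=\sup_k\gamma_k\lesssim M_\rho G .$$
Then $0<\gamma_k<\infty$, and
$$\Sigma_k\lesssim\gamma_k\le\gamma_{k+1}\le2^{n/\rho}\gamma_k,\qquad \|\gamma\|_p\lesssim\|g\|_{L^p(\ell^r)}. \tag{5.2}$$
Enlarging $R$ by $|y-z|$ shows that $\gamma_k(z)\le(1+2^k|y-z|)^{n/\rho}\gamma_k(y)$. So the function
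$$\tau_k=k-s^{-1}\log_2\gamma_k$$
is $C2^k$-Lipschitz, and $0<1-\frac n{s\rho}\le\tau_{k+1}-\tau_k\le1$.

Let $I_m(y)=\{k:|\tau_k(y)-m|\le1\}$. This is an interval of integers of bounded length, so the numbers $\gamma_k(y)$, $k\in I_m(y)$, are comparable. Each $k$ lies in at most three of the sets $I_m(y)$.

With $\chi(\tau)=(1-|\tau|)_+$, define
$$h_m=2^{ms}\sum_k\chi(\tau_k-m)f_k\qquad(m\in\mathbb Z).$$
The sum is locally finite, so $h_m$ is locally Lipschitz. Since $\sum_m\chi(\cdot-m)=1$,
$$f(y)-f(z)=\sum_m2^{-ms}\big(h_m(y)-h_m(z)\big). \tag{5.3}$$
To justify the rearrangement, fix $y$ and $z$. For each $k$, at most four values of $m$ contribute. By (5.1), each contributes $O\big(2^{-k(s-n/p)}\min(1,2^k|y-z|)\big)$, which is summable over $k\in\mathbb Z$.

Write $\operatorname{Lip}h(y)=\limsup_{z\to y}|h(z)-h(y)|/|z-y|$. For $k\in I_m$ we have $2^k\approx2^m\gamma_k^{1/s}$. Hence, at every point,
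$$|h_m|\lesssim\max_{k\in I_m}\frac{c_k}{\gamma_k},\qquad \operatorname{Lip}h_m\lesssim2^m\max_{k\in I_m}\frac{c_k}{\gamma_k}\gamma_k^{1/s}.$$

Fix $\theta_0$ with $1/r<\theta_0<s$, which is possible because $sr>1$. For $\theta\in\{\theta_0,1\}$, the chain rule gives
$$\operatorname{Lip}\big(|h_m|^{1/\theta}\operatorname{sgn}h_m\big)\lesssim2^mw_{m,\theta},\qquad w_{m,\theta}:=\max_{k\in I_m}(c_k/\gamma_k)^{1/\theta}\gamma_k^{1/s}. \tag{5.4}$$

**Step 3: summability.** We claim that, at every point,
$$\|(w_{m,\theta})_m\|_{\ell^{\theta r}}\lesssim\gamma^{1/s}. \tag{5.5}$$
For $r=\infty$ this follows from $c_k\lesssim\gamma_k$. For $r<\infty$,
$$\sum_mw_{m,\theta}^{\theta r}\le3\sum_kc_k^r\,\gamma_k^{r(\theta/s-1)} .$$
If $\theta=1$, use $\gamma_k\le\gamma$ and $\sum c_k^r\lesssim\gamma^r$. If $\theta=\theta_0$, the power of $\gamma_k$ is negative. By (5.2), the sum is then at most a constant times
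$$\sum_{k:\,c_k>0}(\Sigma_k^r-\Sigma_{k-1}^r)(\Sigma_k^r)^{\theta/s-1}\le\int_0^{\sup_k\Sigma_k^r}x^{\theta/s-1}\,dx\lesssim\gamma^{\theta r/s}.$$
This proves (5.5).

**Step 4: composition.** Put $P_{m,\theta}=M(|D\phi|\,w_{m,\theta}\circ\phi)$. By (5.4) and absolute continuity on lines, the continuous function $\Phi=(|h_m|^{1/\theta}\operatorname{sgn}h_m)\circ\phi$ belongs to $W^{1,1}_{\rm loc}$, with
$$|\nabla\Phi|\lesssim2^m|D\phi|\,w_{m,\theta}\circ\phi\quad\text{a.e.}$$

Let $B$ have radius $2^{-j}$, with $4B\subset\Omega$. The pointwise Poincaré inequality gives $|\Phi(x)-\langle\Phi\rangle_B|\lesssim2^{-j}M|\nabla\Phi|(x)$ for $x\in B$. The function $\xi\mapsto|\xi|^\theta\operatorname{sgn}\xi$ is $\theta$-Hölder. Therefore
$$|h_m(\phi(x))-h_m(\phi(x'))|\lesssim2^{(m-j)\theta}\big(P_{m,\theta}(x)^\theta+P_{m,\theta}(x')^\theta\big)\qquad(x,x'\in B). \tag{5.6}$$

Define
$$\beta=M\Big(\sum_{\theta\in\{\theta_0,1\}}\|(P_{m,\theta})_m\|_{\ell^{\theta r}}\Big).$$
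Since $sq>1$ and $\theta r>1$, the Fefferman–Stein inequality applies in $L^{sq}(\ell^{\theta r})$. With (5.5), Lemma 3.2 and (5.2), it gives
$$\|\beta^s\|_q\lesssim\||D\phi|^s\,\gamma\circ\phi\|_{L^q(\Omega)}\lesssim\|U\|_t\,\|g\|_{L^p(\ell^r)}. \tag{5.7}$$

**Step 5: summation.** If $\beta\equiv0$, then $f\circ\phi$ is locally constant by (5.3) and (5.6). Otherwise $0<\beta<\infty$ a.e. Define an integer-valued function $\nu$ by $2^{-\nu}\le\beta<2^{1-\nu}$, and put
$$b_m=\sum_{\theta\in\{\theta_0,1\}}(P_{m,\theta}/\beta)^\theta .$$
Then $\|(b_m)\|_{\ell^r}\le2$ a.e.

Since $\beta$ is a maximal function, the Coifman–Rochberg theorem [CR] gives $\langle\beta^{1/2}\rangle_B\le C_n\inf_B\beta^{1/2}$. So there is $E\subset B$ with $|B\setminus E|\le\varepsilon|B|$ on which $\beta\approx\inf_B\beta$. The oscillation of $\nu$ on $E$ is therefore bounded.

Let $x,x'\in E$. Use (5.6) with $\theta=1$ if $m\le j+\nu(x)$, and with $\theta=\theta_0$ otherwise. Put $\sigma'=\min(1-s,s-\theta_0)$. At both $x$ and $x'$,
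$$2^{-ms}2^{(m-j)\theta}P_{m,\theta}^\theta=2^{-js}\beta^s(2^{m-j}\beta)^{\theta-s}(P_{m,\theta}/\beta)^\theta\lesssim2^{-js}\beta^s2^{-\sigma'|m-j-\nu|}b_m .$$
Summing in (5.3), we see that $f\circ\phi$ satisfies the hypothesis of Lemma 2.1 with
$$H_j=C\beta^s\sum_m2^{-\sigma'|m-j-\nu|}b_m .$$
Young's inequality gives $\|(H_j)\|_{\ell^r}\lesssim\beta^s$ a.e. Lemma 2.1 and (5.7) now yield $\|T_\phi\|_{\rm TL}\lesssim\|U\|_t$. ∎

## 6. The thresholds: proof of Theorem D

Put $d=sp$ and write $x=(x_1,x')$. The integer $N$ is large, and constants do not depend on it.

### The case $1<d\le n$

Let $\alpha=(n-d)/(n-1)\in[0,1)$. Let $\mathcal C\subset[0,1]$ be a self-similar Cantor set of dimension $\alpha$, or $\mathcal C=\{0\}$ if $\alpha=0$. Let $\mathfrak m$ be its natural probability measure. For $0<y\le1$,
$$\mathfrak m([z-y,z+y])\lesssim y^\alpha,\qquad |\{\operatorname{dist}(\cdot,\mathcal C)<y\}|\lesssim y^{1-\alpha}.$$

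**The map.** Put
$$\Psi(z)=z+\mathfrak m((-\infty,z]),\qquad \Psi_y(z)=\frac12\int_{-1}^1\Psi(z+y\xi)\,d\xi,\qquad Z(y,\cdot)=\Psi_y^{-1}.$$
Then $1\le\Psi_y'\lesssim y^{\alpha-1}$. By monotonicity, $\Psi_{\tilde y}(z)\le\Psi_y(z+|y-\tilde y|)$. Hence $Z(y,\zeta)$ is $1$-Lipschitz in each variable, and $\partial_\zeta Z\gtrsim y^{1-\alpha}$.

The set $A=\bigcup_{z\in\mathcal C}[\Psi(z-),\Psi(z)]\subset[0,2]$ has measure $1$. Since $\Psi_y(z-y)\le\Psi(z-)$ and $\Psi(z)\le\Psi_y(z+y)$,
$$\operatorname{dist}(Z(y,\zeta),\mathcal C)\le y\qquad(\zeta\in A). \tag{6.1}$$

Let $R=e^N$ and $\Omega=(0,1)\times(-R,3R)^{n-1}$. Define the bi-Lipschitz map
$$\phi(x)=\big(y,Z(y,x_2/R),\dots,Z(y,x_n/R)\big),\qquad y=e^{-Nx_1}.$$
Then $|D\phi|\lesssim Ny+1/R\lesssim Ny$, and $J\gtrsim Ny(y^{1-\alpha}/R)^{n-1}=Ny^dR^{1-n}$. Therefore
$$\|U\|_t\lesssim N^{s-1/p}R^{(n-1)/q}.$$

**The function.** Let $\Delta=\max\big(e^{-N},\operatorname{dist}(\cdot,\{0\}\times\mathcal C^{n-1})\big)$ and $f=\log_+(1/\Delta)$. Since $\Delta$ is $1$-Lipschitz, $2^{js}\log(1+2^{-j}/\Delta)1_{\Delta<1}$ is an $s$-gradient of $f$. Its $\ell^r$ norm is $\lesssim\Delta^{-s}1_{\Delta<1}$. Because $|\{\Delta<y\}|\lesssim y^d$ for $y\le1$, we get $[f]_X\lesssim N^{1/p}$.

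By (6.1), $f(\phi(x))=Nx_1+O(1)$ when $x'\in(RA)^{n-1}$. Apply (1.2) with $j=6$ to the pairs $x$ and $(x_1+2^{-6},x')$, for such $x'$ and $\frac14<x_1<\frac12$. This gives $[f\circ\phi]_Y\gtrsim NR^{(n-1)/q}$. Thus
$$\|T_\phi\|_{\rm TL}/\|U\|_t\gtrsim N^{1-s}.$$

### The case $d>n$, $sr<1$

Let $\alpha=(n-1)/(d-1)\in(0,1)$, and define $\lambda<\frac12$ by $\lambda^{1-\alpha}=\frac12$. Equivalently, $\lambda^{d-n}=2^{1-d}$. Let $\mathcal C=\bigcap\mathcal C_i\subset[0,1]$ be the Cantor set whose $i$-th generation $\mathcal C_i$ consists of $2^i$ intervals of length $\lambda^i$.

**The map.** Put $\omega=\lambda^N+\operatorname{dist}(\cdot,\mathcal C)$. Define $\Lambda$ on $[0,1]$ by $\Lambda(0)=0$ and
$$\Lambda'=\lambda^{-\alpha N}\ \text{ on }\mathcal C_N,\qquad \Lambda'=\omega^{-\alpha}/N\ \text{ elsewhere}.$$
The gap removed from an interval of generation $l<N$ has image of length $\lesssim2^{-l}/N$. So every interval $I$ of generation $i\le N$ satisfies
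$$|\Lambda(I\cap\mathcal C_N)|=2^{-i},\qquad |\Lambda(I)|\lesssim2^{-i}. \tag{6.2}$$

Let $L=\Lambda^{-1}$ and $\Omega=(0,\Lambda(1))\times(0,1)^{n-1}$. Define the bi-Lipschitz map
$$\phi(x)=\big(L(x_1),\ \omega(L(x_1))\,x'\big).$$
With $\omega$ evaluated at $L(x_1)$, we have $\omega\lesssim\omega^\alpha\lesssim L'\le N\omega^\alpha$. Hence $|D\phi|\lesssim L'$ and $J=L'\omega^{n-1}$. It follows that $U^p\lesssim(L')^{d-1}\omega^{1-n}\le N^{d-1}$. Since $|\Omega|\approx1$,
$$\|U\|_t\lesssim N^{s-1/p}.$$

**The functions.** For $1\le i\le N$, let $K_i\subset\mathbb R\times\{0\}$ be the union of the intervals of generation $i$ that are left children. With $c_0=\frac12-\lambda$, put
$$f_i=2^{-is}\Big(1-\frac{\operatorname{dist}(\cdot,K_i)}{c_0\lambda^i}\Big)_+ .$$
The support $V_i$ of $f_i$ has measure $\lesssim2^i\lambda^{in}$. The sequence $C2^{(j-i)s}\min(1,2^{-j}\lambda^{-i})1_{V_i}$ is an $s$-gradient of $f_i$, with $\ell^r$ norm $\lesssim(2\lambda)^{-is}1_{V_i}$. The factors $(2\lambda)^{-is}$ grow geometrically. So, for all choices of signs,
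$$\Big[\sum_i\pm f_i\Big]_X^p\lesssim\int\max_i(2\lambda)^{-id}1_{V_i}\lesssim\sum_{i=1}^N(2^{1-d}\lambda^{n-d})^i=N. \tag{6.3}$$

Let $A=\{x\in\Omega:L(x_1)\in\mathcal C_N\}$. For $x\in A$, the point $\phi(x)$ lies within $C\lambda^N$ of $(L(x_1),0)$. Distinct intervals of generation $i$ are at least $2c_0\lambda^i$ apart. So there is a constant $i_0$ such that, for $x\in A$ and $i\le N-i_0$:

- $f_i(\phi(x))\ge\frac12 2^{-is}$ if $L(x_1)$ lies in a left child of generation $i$;
- $f_i(\phi(x))=0$ if $L(x_1)$ lies in a right child of generation $i$.

Let $x\in A$ have distance at least $\frac14$ from $\partial\Omega$. Such points form a set of measure at least $2^{-n}$. Let $I$ be the sibling of the interval of generation $i$ that contains $L(x_1)$. By (6.2), there is a constant $j_0$ such that, for $i\ge j_0+5$, a fixed proportion of $B(x,2^{j_0-i})$ consists of points $z\in A$ with $L(z_1)\in I$. Hence
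$$O_{i-j_0}(f_i\circ\phi)(x)\gtrsim1\qquad(j_0+5\le i\le N-i_0).$$
By Lemma 2.2, some choice of signs gives $[\sum\pm f_i\circ\phi]_Y\gtrsim N^{1/r}$. Together with (6.3), this yields
$$\|T_\phi\|_{\rm TL}/\|U\|_t\gtrsim N^{1/r-s}.$$

### A single map

In both cases the ratio tends to infinity with $N$. For integers $k,m$, replacing $\phi$ by $2^k\phi(2^{-m}\cdot)$ multiplies both $\|T_\phi\|_{\rm TL}$ and $\|U\|_t$ by $2^{k(s-n/p)+m(n/q-s)}$. Unless $p=q=n/s$, we can therefore choose maps $\phi_l$ with $\|U\|_t\approx2^{-l}$ and $\|T_{\phi_l}\|_{\rm TL}\ge l$.

Translate their domains and their images so that both families are disjoint. The resulting map on the union has $U\in L^t$, and its composition operator is unbounded. ∎
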